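# A short proof of Augé's theorem on large orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Augé proved that the modulus of asymptotic uniform smoothness of a Banach space limits the summability of the normalized orbit norms $\|T^nx\|/\|T^n\|$. We prove a stronger statement in three short steps, using only the theorems of Hahn–Banach, Baire and Bolzano–Weierstrass. We also recover his optimal exponents, and we answer his question whether the doubling hypothesis can be omitted: it cannot.

## 1. Known results and what is new

Let $X$ be an infinite-dimensional real or complex Banach space. Its modulus of asymptotic uniform smoothness, introduced by Milman [8], is
$$
\bar\rho_X(t)=\sup_{\|x\|=1}\ \inf_{\dim X/Y<\infty}\ \sup_{y\in Y,\ \|y\|=1}\bigl(\|x+ty\|-1\bigr).
$$
The subspaces $Y$ may be taken closed, and $0\le\bar\rho_X(t)\le t$. By a *gauge* we mean a non-decreasing function $\rho:[0,\infty)\to[0,\infty)$ with $\rho(t)>0$ for $t>0$. No continuity or convexity is assumed.

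The main result of [2] is the following. Numbering refers to the arXiv version.

**Theorem A** (Augé [2, Theorem 4.4]). *Let $\rho$ be a gauge, and suppose that*
$$
\bar\rho_X(2t)=O(\bar\rho_X(t))\quad\text{and}\quad \bar\rho_X(t)=o(\rho(t))\qquad(t\to0).
$$
*Then for every non-nilpotent bounded operator $T$ on $X$ there is $x\in X$ with*
$$
\sum_{n=1}^\infty\rho\left(\frac{\|T^nx\|}{\|T^n\|}\right)=\infty .
$$

(In finite dimensions the conclusion is immediate: take a cluster point of unit vectors at which the $T^n$ attain their norms.)

Earlier, Beauzamy [4] had treated $\rho(t)=t$ on Hilbert space. Müller [9] had treated $\rho(t)=t^q$, with $q<1$ on any Banach space and $q<2$ on Hilbert space. As noted in [2], Ball's plank theorems [3] give another route to Müller's results, with complex scalars in the Hilbert case. For Theorem A in general, the only proof I know of is Augé's.

We give a simpler proof, which yields more.

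**Theorem 1.** *Let $(T_n)$ be non-zero bounded operators on $X$, and let $\rho$ be a gauge. Then at least one of the following holds.*

(a) *$\sum_n\rho(\|T_nx\|/\|T_n\|)=\infty$ for all $x$ outside a meagre subset of $X$.*

(b) *There are $c,C>0$ such that $\rho(ct)\le C\bar\rho_X(t)$ for $0<t\le1$.*

**Theorem 1 implies Theorem A.** Take $T_n=T^n$. If (b) held, then for an integer $j\ge0$ with $2^jc\ge1$ we would have $\rho(t)\le C\bar\rho_X(2^jt)=O(\bar\rho_X(t))=o(\rho(t))$ as $t\to0$, which is absurd. So (a) holds. ∎

## 2. Proof of Theorem 1

Choose unit vectors $v_n$ with $\|T_nv_n\|/\|T_n\|\to1$. By Hahn–Banach there are functionals $f_n$ with
$$
f_n(v_n)\to1\qquad\text{and}\qquad |f_n(x)|\le\frac{\|T_nx\|}{\|T_n\|}\le\|x\|\quad(x\in X).
$$
For $s>0$, let $N(x,s)$ be the number of indices $n$ with $|f_n(x)|>s$. We assume that (a) fails, and bound $N$ from above and from below.

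**Step 1: the upper bound.** For $k\in\mathbb N$ put
$$
E_k=\{x\in X:\ \rho(s)N(x,s)\le k\ \text{ for all } s>0\}.
$$
These sets are closed, because $N(x,s)\ge m$ is an open condition on $x$ for each $s$ and each integer $m$. Since $\rho(s)N(x,s)$ is at most the sum in (a), they cover the non-meagre set on which that sum is finite. Hence some $E_k$ contains a closed ball, with centre $a$ and radius $r>0$, say.

If $|f_n(x)|>s$, then one of the two numbers $|f_n(a\pm rx)|$ exceeds $rs$. Therefore
$$
N(x,s)\le N(a+rx,rs)+N(a-rx,rs)\le\frac{2k}{\rho(rs)}\qquad(\|x\|=1,\ s>0). \tag{1}
$$
In particular, $f_n(x)\to0$ for every $x\in X$.

**Step 2: passing to a subspace.** *If $Y$ is a closed subspace of finite codimension, then for infinitely many $n$ there is a unit vector $y\in Y$ with $|f_n(y)|>1/3$.*

The cosets $v_n+Y$ lie in the unit ball of the finite-dimensional space $X/Y$. So a subsequence converges to some $v+Y$, and we may take $\|v\|<2$. Along this subsequence there are $y_n\in Y$ with $\|y_n-(v_n-v)\|\to0$. Since $f_n(v)\to0$, we get $f_n(y_n)\to1$, while $\limsup\|y_n\|<3$. Take $y=y_n/\|y_n\|$ for large $n$ in the subsequence.

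**Step 3: the lower bound.** *Fix $0<t\le1$ and $\bar\rho_X(t)<\delta\le2$. For every integer $m\ge0$ there is a unit vector $x$ such that*
$$
|f_j(x)|>\frac{t}{3(1+\delta)^m}\quad\text{for at least $m$ indices } j. \tag{2}
$$

This is trivial for $m=0$. Suppose that $x$ satisfies (2) on a set $J$ of $m$ indices. By the definition of $\bar\rho_X$, there is a closed subspace $Y$ of finite codimension with $\|x+ty\|\le1+\delta$ for all unit vectors $y\in Y$. Shrinking $Y$, we may assume that $f_j$ vanishes on $Y$ for each $j\in J$.

Step 2 gives $n\notin J$ and a unit vector $y\in Y$ with $|f_n(y)|>1/3$. For one choice of sign, $z=x\pm ty$ satisfies $|f_n(z)|>t/3$. Also $f_j(z)=f_j(x)$ for $j\in J$, and $0<\|z\|\le1+\delta$. So $z/\|z\|$ satisfies (2) with $m+1$ in place of $m$.

**Conclusion.** Take $m=\lceil1/\delta\rceil$. Then $(1+\delta)^m\le e(1+\delta)<9$, so (2) and (1) give
$$
\frac1\delta\le N\Bigl(x,\frac t{27}\Bigr)\le\frac{2k}{\rho(rt/27)}.
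$$
Letting $\delta\downarrow\bar\rho_X(t)$, we obtain $\rho(rt/27)\le2k\,\bar\rho_X(t)$. This is (b). ∎

## 3. Comparison with the original proof

Augé builds his vector as an infinite series $\sum\alpha_iu_i$, and much of his work goes into making that series converge. He needs:

- a separate lemma producing step sizes with $\sum\bar\rho_X(\alpha_i)<\infty$ and $\sum\rho(\alpha_i/2)=\infty$;
- a division of the series into blocks, with the modulus rescaled by $2^k$ on the $k$-th block;
- infinite products, of the moduli and of an error sequence, to bound the blocks;
- an induction on two inequalities, with three cases according to the position in a block and the size of the partial sum.

None of these is needed above. We apply Baire's theorem first, and we apply it to the *number* of large terms, so the gauge needs no regularity. It then suffices to make finitely many perturbations of a single size $t$. Each starts from a unit vector, where the definition of the modulus applies verbatim. Generic divergence comes at no extra cost, whereas in [2] it is deduced afterwards, for power gauges, by a further argument (Proposition 4.1).

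Several ingredients are borrowed. Perturbing inside a finite-codimensional subspace on which the earlier functionals vanish is the basic move of [2], which credits techniques of Müller [9] and Lindenstrauss [6]. Step 2 is a standard compactness argument and takes the place of [2, Proposition 3.6]. Step 1 follows the classical proof of the uniform boundedness principle. Passing from operators to functionals is usual in applications of plank theorems [10]. Testing a uniform bound against asymptotic perturbations is also the idea of Delpech's proof of Pitt's theorem [5].

## 4. The optimal exponents and the doubling hypothesis

The proof of Theorem A is complete. This section gives two complements, both based on one example.

Let $M:[0,\infty)\to[0,\infty)$ be convex and strictly increasing, with
$$
M(0)=0,\qquad M(1)=1,\qquad M(st)\le M(s)M(t)\quad(0\le s,t\le1).
$$
The Orlicz space $h_M$ consists of the sequences $(x_k)_{k\ge0}$ with $\sum_kM(\lambda|x_k|)<\infty$ for every $\lambda>0$. It is a Banach space with closed unit ball $\{x\in h_M:\sum_kM(|x_k|)\le1\}$, and the coordinate vectors $e_k$ form a basis [7, §4.a]. We have $\sup_k|x_k|\le\|x\|\le\sum_k|x_k|$. For $M(t)=t^p$ the space is $\ell^p$.

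**Lemma 2.**

(i) *$\bar\rho_{h_M}(t)\le M(t)$ for $0<t\le1$.*

(ii) *The shift $(Sx)_k=2^{-k}x_{k+1}$ is bounded and non-nilpotent on $h_M$. For every $x\in h_M$, the sequence $(\|S^nx\|/\|S^n\|)_n$ belongs to $h_M$.*

*Proof.* (i) By density, it suffices to consider finitely supported unit vectors $x$ in the definition of the modulus. If $y$ is a unit vector vanishing on the support of $x$, then
$$
\sum_kM(|x_k+ty_k|)\le1+M(t)\sum_kM(|y_k|)\le1+M(t).
$$
By convexity of $M$, this gives $\|x+ty\|\le1+M(t)$.

(ii) Clearly $\|S\|\le2$. With $w_n=2^{-n(n-1)/2}$ we have $(S^nx)_k=w_n2^{-kn}x_{k+n}$. Thus $\|S^n\|\ge\|S^ne_n\|=w_n$, and for $n\ge1$,
$$
\frac{\|S^nx\|}{\|S^n\|}\le\sum_{k\ge0}2^{-kn}|x_{k+n}|\le|x_n|+2^{1-n}\|x\|.
$$
The right-hand side defines a sequence in $h_M$. ∎

**Corollary 3** (Augé [2, Theorems 1.4 and 4.5]). *Let $1\le p<\infty$, and let $(X,q_0)$ be one of*
$$
(\ell^p,\ p),\qquad (L^p(0,1),\ \min(p,2)),\qquad (c_0,\ \infty).
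$$
*For every non-nilpotent bounded operator $T$ on $X$, the set of $x$ such that $\sum_n(\|T^nx\|/\|T^n\|)^q=\infty$ for all $0<q<q_0$ is a dense $G_\delta$. If $q_0<\infty$, there is a non-nilpotent bounded $T$ for which the series with $q=q_0$ converges for every $x$.*

*Proof.* We have $\bar\rho_X(t)=O(t^{q_0})$ as $t\to0$, for $\ell^p$ by Lemma 2(i) and for $L^p$ by Milman's estimate [8], also quoted in [2]. For $c_0$, disjoint supports give $\bar\rho_X(t)=0$ for $t\le1$. So (b) fails for $\rho(t)=t^q$ whenever $q<q_0$. By Theorem 1, the open sets
$$
\Bigl\{x:\ \sum_n(\|T^nx\|/\|T^n\|)^q>K\Bigr\}\qquad(K\in\mathbb N,\ q\in\mathbb Q,\ 0<q<q_0)
$$
are dense. Their intersection is the set in question.

For the last assertion, use the classical fact that $\ell^{q_0}$ is isomorphic to a complemented subspace of $X$ [1, §6.4]. That is, there are bounded operators $U:\ell^{q_0}\to X$ and $V:X\to\ell^{q_0}$ with $VU=I$. Put $T=USV$, where $S$ is the shift of Lemma 2 on $\ell^{q_0}$. Then $T^n=US^nV$ and $S^n=VT^nU$, so $T^n\ne0$ and
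$$
\frac{\|T^nx\|}{\|T^n\|}\le\|U\|^2\|V\|\,\frac{\|S^nVx\|}{\|S^n\|}.
$$
Now apply Lemma 2(ii). ∎

Augé [2, Remark 4.8] asked whether the hypothesis $\bar\rho_X(2t)=O(\bar\rho_X(t))$ is necessary, and suggested that an Orlicz space might fail to satisfy it.

**Corollary 4.** *Theorem A is false without the doubling hypothesis. In particular, one cannot always take $c=1$ in Theorem 1.*

*Proof.* Let $M(t)=te^{1-1/t}$ for $t>0$, and $M(0)=0$. This function satisfies our assumptions, since $M''(t)=t^{-3}e^{1-1/t}>0$ and
$$
\frac{M(s)M(t)}{M(st)}=e^{(1/s-1)(1/t-1)}\ge1\qquad(0<s,t\le1).
$$
Take $X=h_M$ and $\rho(t)=M(2t)$. By Lemma 2(i),
$$
\frac{\bar\rho_X(t)}{\rho(t)}\le\frac12e^{-1/(2t)}\to0\qquad(t\to0).
$$
Yet by Lemma 2(ii), $\sum_n\rho(\|S^nx\|/\|S^n\|)<\infty$ for every $x\in X$. ∎
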